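\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\tA}{\widetilde A}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Amitsur's Conjecture for $H$-Module Algebras without the PI Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a weakly group-theoretical semisimple Hopf algebra in characteristic zero, for instance a group algebra or its dual. We prove three theorems on $H$-module algebras which need not satisfy an ordinary identity. 1. The $n$th root of $c_n^H/n!$ always converges to an integer $d$. 2. Every verbally prime $H$-$T$-ideal lies between two explicit ideals of equal growth, both attached to a finite dimensional $H$-comodule algebra. 3. For a non-PI algebra graded by a finite group, $c_n=n!\,d^n\exp\big(2\sqrt{\kappa n/d}+o(\sqrt n)\big)$, where $\kappa$ is again an integer.
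\end{abstract}
\maketitle

\section{Introduction}

Amitsur conjectured that the codimensions of a PI algebra in characteristic zero grow at an integral exponential rate. Giambruno and Zaicev proved this in \cite{GZ}. The graded version was settled in \cite{AGL,AG}, and Gordienko \cite{Go} treated finite dimensional algebras with an action of a semisimple Hopf algebra $H$. Karasik \cite{Ka} then extended Kemer's theory to $H$-module algebras and obtained the conjecture for all those satisfying an ordinary identity.

That hypothesis is a real restriction. An algebra can have many $H$-identities and no ordinary one. It is then not representable, and its codimensions are at least $n!$. Both \cite{AB} and \cite{Ka} ask how much of the theory survives in this situation. The published results we know concern particular algebras, such as infinite triangular matrices \cite{GY}. Here we show that Amitsur's conjecture survives.

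We fix notation. Let $F$ be a field of characteristic zero and $H$ a semisimple Hopf $F$-algebra of dimension $m$. Let $A=F^H\langle X\rangle$ be the free non-unital $H$-module algebra on a countable set $X$. It is generated by the symbols $x^h$, which are linear in $h\in H$. An \emph{$H$-$T$-ideal} is an $H$-stable ideal of $A$ closed under all $H$-endomorphisms. For an $H$-module algebra $W$, the codimension $c_n^H(W)$ is the dimension of the space of multilinear $H$-polynomials in $x_1,\dots,x_n$ modulo $id^H(W)$.

We assume throughout that $H$ is \emph{weakly group-theoretical} \cite{ENO2}. This means that over $\overline F$ the category of $H$-modules is Morita equivalent to one obtained from vector spaces by finitely many group extensions. Group algebras and their duals have this property, so all actions and gradings of finite groups are covered. We know of no semisimple Hopf algebra without it.

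\begin{thm}[$H$-Amitsur conjecture without PI]\label{thm:main}
For every $H$-module algebra $W$ the limit
\[
d(W)=\lim_{n\to\infty}\sqrt[n]{c_n^H(W)/n!}
\]
exists and is an integer between $0$ and $m$. It is $0$ exactly when $W$ is PI, and it is $m$ exactly when $W$ has no nonzero $H$-identity.
\end{thm}

Extension of scalars does not change codimensions, so from now on $F$ is algebraically closed and uncountable.

The integer $d(W)$ comes from a structure theorem. An $H$-$T$-ideal $P\ne A$ is \emph{verbally prime} if $II'\subseteq P$ implies $I\subseteq P$ or $I'\subseteq P$ for all $H$-$T$-ideals $I,I'$. Put $Z=A^H$. The letter $J$ always denotes a nonzero ordinary $T$-ideal, and $J(Z)$ is the span of its values on $Z$. Let $A^1$ be the unital hull of $A$. For a left $H$-comodule algebra $K$ let $\tA=A^1\#K$, with $ka=(k_{(-1)}\cdot a)k_{(0)}$. Angle brackets denote ideals of $\tA$. For such an ideal $\mathfrak b$ put $\mathfrak b^\circ=\{a\in A: H\cdot a\subseteq\mathfrak b\}$. We call $K$ \emph{$H$-simple} if it is finite dimensional and has no nontrivial costable ideal.

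\begin{thm}[Verbally prime ideals]\label{thm:prime}
For every verbally prime $P$ there are an $H$-simple $K$, a central idempotent $e\in K$ and a $J$ such that
\[
\langle eJ(Z)\rangle^\circ\subseteq P\subseteq\langle e\rangle^\circ .
\]
The quotients of $A$ by these three ideals all have $d=m\dim K(1-e)/\dim K$.
\end{thm}

For gradings we also find the next term of the growth. It lives on a scale which does not occur for PI algebras.

\begin{thm}[The second exponent]\label{thm:second}
Let $W$ be graded by a finite group $G$, so that $H=(FG)^*$. Suppose $W$ is not PI and put $d=d(W)$. Then there is an integer $\kappa\ge0$ such that
\[
c_n^H(W)=n!\;d^{\,n}\exp\Big(2\sqrt{\kappa n/d}+o(\sqrt n)\Big).
\]
\end{thm}

For example, grade the finitary matrices by $\mathbb Z/2\mathbb Z$, giving $q$ indices degree $1$ and infinitely many degree $0$. Then $d=1$ and $\kappa=q^2$.

These results fall short of a full Kemer theory without the PI hypothesis. We do not settle the Specht question raised in \cite{Ka}, and our proof does not reach semisimple Hopf algebras that are not weakly group-theoretical, if there are any. That assumption enters only through Proposition \ref{prop:clifford}.

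Several ideas are borrowed. Explaining identities by the inner part of the action is due to Kharchenko \cite{Kh}, in the case of automorphisms. Section \ref{sec:cliff} is a categorical form of Clifford theory; compare \cite{MS} for prime ideals and semisolvable Hopf algebras. Lemma \ref{lem:product} is essentially Lewin's \cite{Le}. Lemma \ref{lem:corner} is a relative form of results in \cite{BC,BL}, proved by Amitsur's device of generic nil elements.

\section{Preliminaries}

Since $F$ is uncountable, a simple module over an algebra of countable dimension has only scalar endomorphisms.

The algebra $K$ commutes with $Z$ inside $\tA$. Moreover $\tA$ is the tensor algebra over $K$ of the bimodule $\bigoplus_{x\in X}x^HK$, and each summand is a copy of $E=H\otimes K$. We write $\tA^+=A\#K$.

Let $V$ be a multihomogeneous subquotient of $\tA$ which is stable under renaming of variables. Its \emph{series} is $\sum_n \dim V(n)\,t^n/n!$, where $V(n)$ is the multilinear part in $x_1,\dots,x_n$. Its \emph{exponent} is the inverse of the radius of convergence. For an ideal $I$, we write $\Phi_I$ and $d(I)$ for the series and exponent of $\tA/I$. The case $K=F$ covers ideals of $A$. The letter $C$ denotes constants which may change from line to line.

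\begin{lem}\label{lem:product}
$d(II')\le\max\{d(I),d(I')\}$.
\end{lem}
\begin{proof}
Choose a multihomogeneous complement $V$ of $I$, and let $\rho$ be the projection onto $I$ along $V$. Reduce a monomial modulo $I$ one letter at a time, from the left. This shows that $I$ is spanned by elements $\rho(k)b$ and $\rho(v\ell)b$, where $k\in K$, $v\in V$, $b\in\tA$ and $\ell$ has degree one. Modulo $II'$ only the class of $b$ in $\tA/I'$ matters. Hence $\Phi_{II'}\le\Phi_I+C(1+t\Phi_I)\Phi_{I'}$ coefficientwise.
\end{proof}

Let $e\in K$ be a central idempotent and $e'=1-e$. Let $\cP_e$ be the span of $Ke'$ and of all products $e'\ell_1e'\cdots e'\ell_ne'$ with the $\ell_i$ of degree one. Then $\tA=\cP_e\oplus\langle e\rangle$, and $\cP_e$ is the tensor algebra over $Ke'$ of a sum of copies of $e'Ee'$.

\begin{lem}\label{lem:excursion}
If the image of $e\tA^+e$ in $\tA/I$ is PI, then $d(I)$ is at most the exponent of the image of $\cP_e$.
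\end{lem}
\begin{proof}
Let $p(t)$ be the series of that image. Insert $1=e+e'$ between all letters of a monomial and at both ends. Each resulting term outside $\cP_e$ is a product of an initial part, $k\ge0$ elements of the form $e\ell e$ or $e\ell u\ell'e$ with $u\in\cP_e$, and a final part. The initial and final parts have series at most $C(1+tp)$. The middle factors have series at most $C(t+t^2p)$.

By Regev's theorem \cite{Re}, the $k!$ products of $k$ given middle factors span a space of dimension at most $\gamma^k$, with $\gamma$ fixed. Therefore
\[
\Phi_I\le p+C(1+tp)^2\exp\big(C\gamma(t+t^2p)\big).\qedhere
\]
\end{proof}

An $H$-simple $K$ is semisimple, because its radical is costable \cite{Li}.

\begin{lem}\label{lem:paths}
If $K$ is $H$-simple, then $d(\langle e\rangle)$ is an integer, equal to $m\dim Ke'/\dim K$. If $e\ne1$, the algebra $\cP_e$ is prime.
\end{lem}
\begin{proof}
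Let $M_s$ be the simple $K$-modules. Let $N_{st}$ be the multiplicity of $M_s$ in $E\otimes_KM_t=H\otimes M_t$. The annihilator of $H\otimes M_t$ is costable, hence zero, so all $N_{st}$ are positive. This gives the primeness of $\cP_e$.

Since $H\otimes H\cong H^{\oplus m}$ as $H$-modules, $N^2=mN$. By the Perron--Frobenius theorem $N$ has rank one. The vector $(\dim M_s)_s$ is a left and a right eigenvector with eigenvalue $m$, because $E$ is free of rank $m$ on both sides. So $N_{st}=m\dim M_s\dim M_t/\dim K$.

The exponent of $\cP_e$ is the spectral radius of the submatrix of $N$ indexed by the simple $Ke'$-modules. This submatrix has rank one, so its spectral radius is its trace, which is an integer.
\end{proof}

\section{Sketch of the proof of Theorem \ref{thm:main}}

\begin{enumerate}
\item Zorn's lemma and Lemma \ref{lem:product} reduce the theorem to a verbally prime ideal $P$.
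\item The monomials of an identity become identities separately, once values of some $J$ are inserted between the letters. This gives an ideal $U\supseteq P$ spanned by labelled words (Section \ref{sec:sep}).
\item Clifford theory (Section \ref{sec:cliff}) shows that $U=\langle e\rangle^\circ$ for some $K$ and $e$. This gives the lower bound.
\item Clifford theory for bimodules shows that $\langle e\rangle$ has a nonzero annihilator modulo $U\#K$. It follows that $\langle eJ(Z)\rangle^\circ\subseteq P$.
\item Modulo $\langle eJ(Z)\rangle$ the corner at $e$ is PI, so Lemma \ref{lem:excursion} gives the upper bound.
\end{enumerate}

\section{Separation of monomials}\label{sec:sep}

\begin{lem}\label{lem:tensor}
Let $L$ be the ordinary free unital algebra on $t,y_1,y_2,\dots$. Let $\mathfrak k$ be an ideal of $L^{\otimes r}$ which is stable under substituting elements without constant term for the variables, simultaneously in all factors. If $\mathfrak k$ contains a nonzero element of $F[t]^{\otimes r}$, then $\mathfrak k\supseteq J^{\otimes r}$ for some $J$.
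\end{lem}
\begin{proof}
Write the given element as $\sum_{a\le D}t^a\otimes c_a$ with $c_D\neq0$. Put
\[
\alpha_1=\sum_{\sigma\in\operatorname{Sym}\{0,\dots,D\}}(-1)^\sigma\, t^{\sigma(0)}y_1t^{\sigma(1)}\cdots y_Dt^{\sigma(D)}\neq0 .
\]
If $t^D$ is replaced by $t^a$ with $a<D$, this sum vanishes. Hence $\alpha_1\otimes c_D\in\mathfrak k$. Repeating the argument in the other factors gives $\alpha_1\otimes\cdots\otimes\alpha_r\in\mathfrak k$. Here the $\alpha_i$ are nonzero and homogeneous in $t$, and they share no other variable.

Write this element as $g\otimes g'$ with $g=\alpha_1$. Substitute $t+\lambda t'$ for $t$, where $t'$ is new, and expand in powers of the scalar $\lambda$. We get $\sum_{i+l=q}g_i\otimes g'_l\in\mathfrak k$ for all $q$. Multiplying on the left by $g_0^q\otimes1$ shows, by induction on $q$, that $g_0^{q+1}\otimes g'_q\in\mathfrak k$. For the top $q$ this is $g(t)^{q+1}\otimes g'(t')$.

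Iterating, we find a tensor product of $r$ nonzero polynomials in disjoint variables inside $\mathfrak k$. Take $J$ inside the $T$-ideals that they generate.
\end{proof}

A multilinear $f\in A$ is \emph{framed} if all its monomials have the same first variable and the same last variable. Let $\pi$ be a set of ordered pairs of variables. Let $f_\pi$ be the sum of the terms of $f$ in which $x$ is immediately followed by $x'$ for every $(x,x')\in\pi$. Let $f_\pi[J]$ be the span of the polynomials obtained by inserting an element of $J(Z)$ into each of these gaps.

\begin{lem}[Separation]\label{lem:sep}
Let $\Gamma$ be an $H$-$T$-ideal and let $f\in\Gamma$ be framed. For every $\pi$ there is a $J$ with $f_\pi[J]\subseteq\Gamma$.
\end{lem}
\begin{proof}
We use downward induction on $r=|\pi|$, and we may assume $f_\pi\neq0$. Let $\pi=\{(x_i,x_i'):1\le i\le r\}$. Assign to each monomial the set $\pi'$ of its adjacent pairs whose first member is some $x_i$ or whose second member is some $x_i'$. Then $f=\sum f_{\pi'}$. Either $|\pi'|>r$, or $\pi'=\{(x_i,x'_{\sigma(i)})\}$ for a permutation $\sigma$. Choose one $J$ that works for all $\pi'$ with $|\pi'|>r$.

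Take $t\in Z$ and $j_i,j_i'\in J(Z)$, and substitute
\[
x_i\mapsto x_i\,j_i\,t^{a_i},\qquad x_i'\mapsto t^{b_i}\,j_i'\,x_i' .
\]
A variable occurring in both roles is multiplied on both sides. The inserted elements are invariant, so they do not affect the $H$-labels. The terms with $|\pi'|>r$ fall into $\Gamma$.

Now combine these substitutions using the coefficients of $\xi^a\eta^b$ in $\prod_{i\ne l}(\xi_i-\eta_l)$. This polynomial vanishes when $\xi_i=\eta_{\sigma(i)}$ for all $i$, unless $\sigma=1$. So only $f_\pi$ survives.

Let $\mathfrak k\subseteq L^{\otimes r}$ consist of the tensors $\sum u_1\otimes\cdots\otimes u_r$ with the following property: inserting $j_iu_ij_i'$ in the $i$th gap of $f_\pi$ and summing gives an element of $\Gamma$, for all $j_i,j_i'\in J(Z)$ and all values in $Z$ of the variables of $L$. This is a stable ideal, and we have just found a nonzero element of $F[t]^{\otimes r}$ in it. By Lemma \ref{lem:tensor} it contains some $J_1^{\otimes r}$. Hence $f_\pi[JJ_1J]\subseteq\Gamma$.
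\end{proof}

For $\tau=\sum h_1\otimes\cdots\otimes h_n\in H^{\otimes n}$, let $\tau[J]$ be the span of the elements $\sum j_0x_1^{h_1}j_1\cdots x_n^{h_n}j_n$ with $j_i\in J(Z)$.

\begin{defn}
Let $U_n$ be the space of all $\tau\in H^{\otimes n}$ such that $\tau[J]\subseteq\Gamma$ for some $J$. The \emph{envelope} $U$ of $\Gamma$ is the span of all words in $X$, of all lengths $n$, labelled by tensors from $U_n$.
\end{defn}

\begin{lem}\label{lem:env}
The envelope is an $H$-$T$-ideal containing $\Gamma$. If $\Gamma$ is verbally prime, $\tau\notin U_n$ and $\tau'\notin U_{n'}$, then $\tau\otimes g\otimes h\tau'\notin U_{n+1+n'}$ for some $g,h\in H$.
\end{lem}
\begin{proof}
Closure under multiplication, under $H$ and under $x\mapsto x^h$ is clear. Closure under $x\mapsto x'x''$ follows by substituting $x'jx''$ for $x$. For multilinear $f\in\Gamma$, apply Lemma \ref{lem:sep} to $yfy'$, with $\pi$ the set of all adjacent pairs of one ordering of the variables. Then substitute elements of $J(Z)$ for $y$ and $y'$. This shows that every label tensor of $f$ lies in some $U_n$, so $\Gamma\subseteq U$.

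If the last assertion fails, then $\tau[J]\,A\,(H\tau')[J]\subseteq\Gamma$ for some $J$, with the two factors in disjoint variables. Let $\mathsf s$ be the antipode. By the formula $(h\cdot a)b=h_{(1)}\cdot\big(a(\mathsf s(h_{(2)})\cdot b)\big)$, the same inclusion holds with $H\tau$ in place of $\tau$. So the $H$-$T$-ideals $I,I'$ generated by $\tau[J]$ and $\tau'[J]$ satisfy $IAI'\subseteq\Gamma$. This contradicts primeness.
\end{proof}

\section{Clifford theory}\label{sec:cliff}

We use three facts about a fusion category $\cD$ in characteristic zero.
\begin{itemize}
\item $\cD$ has finitely many indecomposable semisimple module categories up to equivalence \cite[Corollary 2.35]{ENO1}.
\item Such a module category consists of the modules over the internal endomorphism algebra of any of its simple objects \cite{Os}.
\item An algebra in $\cD$ whose modules form a semisimple category is separable \cite{DSS}.
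\end{itemize}

Let $\cA$ be an $F$-linear Grothendieck category on which $\cD$ acts. Call an object \emph{short} if it is semisimple of finite length. For a nonzero separable algebra $\Lambda\in\cD$, let $\cA_\Lambda$ be the category of $\Lambda$-modules in $\cA$. Let $\operatorname{Res}$ be the forgetful functor and $\operatorname{Ind}=\Lambda\otimes-$.

\begin{prop}\label{prop:clifford}
Suppose $\cD$ is weakly group-theoretical. Then $V\otimes-$ for $V\in\cD$, as well as $\operatorname{Res}$ and $\operatorname{Ind}$, send short objects to short objects. If $Y\in\cA_\Lambda$ is simple, then $\operatorname{Res}Y$ embeds in $\Lambda^*\otimes Q$ for some simple $Q$.
\end{prop}
\begin{proof}
We start with two remarks. For $V\neq0$, the functors $V\otimes-$, $\operatorname{Res}$ and $\operatorname{Ind}$ are exact and faithful, and they reflect split monomorphisms. For $\operatorname{Res}$ the last point is separability. For the other two it holds because the unit object is a summand of $V^*\otimes V$ and of $\Lambda$. So these functors reflect shortness.

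Secondly, $\operatorname{Res}$ and $\operatorname{Ind}$ have right adjoints that preserve directed unions. By adjunction, the image of a simple object is not the union of a chain of proper subobjects. Hence it has a simple quotient.

Call $\cD$ \emph{good} if, for every $\cA$, all functors $V\otimes-$ preserve short objects. The category of vector spaces is good. Suppose $\cD$ is graded by a finite group with good trivial component, and let $V$ be homogeneous. If $Q$ is short, then so is $V^*\otimes V\otimes Q$, and hence so is $V\otimes Q$. Thus $\cD$ is good.

Suppose next that the category of $\Lambda$-bimodules in $\cD$ is good. It acts on $\cA_\Lambda$. For simple $Y\in\cA_\Lambda$ the object
\[
\operatorname{Ind}(V\otimes\operatorname{Res}Y)=(\Lambda\otimes V\otimes\Lambda)\otimes_\Lambda Y
\]
is short, hence so is $V\otimes\operatorname{Res}Y$. A simple $Q\in\cA$ embeds in $\operatorname{Res}Y$ when $Y$ is a simple quotient of $\operatorname{Ind}Q$. So $V\otimes Q$ is short. Goodness is therefore Morita invariant, and weakly group-theoretical categories are good.

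Now $\operatorname{Res}\operatorname{Ind}Q=\Lambda\otimes Q$ is short, so $\operatorname{Ind}Q$ is short. Finally, a simple quotient $Q$ of $\operatorname{Res}Y$ gives by adjunction an embedding of $\operatorname{Res}Y$ in $\Lambda^*\otimes Q$.
\end{proof}

From now on $\cD$ is the category of finite dimensional left $H$-comodules. It is Morita equivalent to the category of $H$-modules, so it is weakly group-theoretical. It acts on left $A^1$-modules by
\[
a(v\otimes q)=v_{(0)}\otimes(\mathsf s(v_{(-1)})\cdot a)q ;
\]
recall that $\mathsf s^2=1$. A comodule algebra $K$ which is semisimple as an algebra is separable in $\cD$, by Maschke's theorem for $K\#H^*$. The $K$-modules in the category of $A^1$-modules are precisely the $\tA$-modules.

Let $Q$ be a simple $A^1$-module. By Proposition \ref{prop:clifford}, the summands of the modules $V\otimes Q$ form an indecomposable semisimple module category with finitely many simple objects. There are only finitely many such categories. So the length of $V\otimes Q$ is bounded in terms of $V$ alone.

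\begin{lem}\label{lem:corner}
Let $K$ be semisimple, let $e\in K$ be a central idempotent, and put $T=\langle eJ(Z)\rangle$. Then the image of $e\tA^+e$ in $\tA/T$ is PI.
\end{lem}
\begin{proof}
Let $Y$ be a simple $\tA/T$-module. It embeds in $K^*\otimes Q$ with $Q$ simple. So the $A^1\#H$-module $H\otimes Y$ induced from $Y$ has length at most some constant $L_0$ independent of $Y$.

Let $\iota\in H$ be the normalized integral. Then $\iota(A^1\#H)\iota\cong F\oplus Z$, and $\iota(H\otimes Y)\cong Y$ as $Z$-modules. Thus $Y$ has length at most $L_0$ over $F\oplus Z$. The submodule $eY$ is killed by $J(Z)$, so its composition factors have bounded dimension by Kaplansky's theorem. Hence $\dim eY\le N$ for some $N$ independent of $Y$.

Let $k_\alpha$ be a basis of $K$, and put $\xi_i=\sum_\alpha e\,x_{i\alpha}k_\alpha\,e$ with distinct variables $x_{i\alpha}$. The standard polynomial $u=s_{2N}(\xi_1,\dots,\xi_{2N})$ kills all simple $\tA/T$-modules, so $1-u$ is invertible. Since $u$ is homogeneous of positive degree, it is nilpotent. The $\xi_i$ specialize to arbitrary elements of $e\tA^+e$. So a power of $s_{2N}$ is an identity of the image.
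\end{proof}

\section{Verbally prime ideals}

In this section $P$ is verbally prime, $U$ is its envelope and $B=A/U$. We assume $U\ne A$ until the proof of Theorem \ref{thm:prime}.

The algebra $B$ is graded by words in $X$. Take nonzero $a,b\in B$ and a variable $y$ occurring in neither. By Lemma \ref{lem:env}, $a\,y^g(h\cdot b)\ne0$ for some $g,h\in H$. Hence $B$ is $H$-prime, that is, a product of nonzero $H$-stable ideals is nonzero.

\begin{prop}\label{prop:model}
There are an $H$-simple $K$ and a central idempotent $e\in K$ such that $U=\langle e\rangle^\circ$.
\end{prop}
\begin{proof}
Let $Q$ be a simple $B$-module with $BQ\neq0$. Let $K\in\cD$ be its internal endomorphism algebra. Then $K$ is $H$-simple, $Q$ is an $\tA$-module, and
\begin{equation}\label{eq:hom}
\Hom_A(V\otimes Q,V'\otimes Q)=\Hom_\cD(V,V'\otimes K).
\end{equation}
Let $Ke$ be the annihilator of $Q$ in $K$. We claim that $U\subseteq\langle e\rangle$.

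A $K$-bimodule map $E\to\End_F(Q)$ is the same thing as a linear map $\varphi:H\to\End_F(Q)$ with $k\varphi(h)=\varphi(k_{(-1)}h)k_{(0)}$. Given such a $\varphi$, define an operator on each $V\otimes Q$ by
\[
v\otimes q\mapsto v_{(0)}\otimes\varphi(\mathsf s(v_{(-1)}))q .
\]
These operators are natural in $V$. By the condition on $\varphi$, they commute with the action maps $V\otimes K\otimes Q\to V\otimes Q$. By \eqref{eq:hom}, they therefore commute with all $A$-linear maps.

The module $H\otimes Q$ is short. No simple summand $Q'$ of it is killed by $A$, since $Q$ embeds in some $V\otimes Q'$. The density theorem now gives, for each finite dimensional $Q_0\subseteq Q$, an element $a\in A$ with $(h\cdot a)q=\varphi(h)q$ for all $h\in H$ and $q\in Q_0$.

Consequently, for $\tau=\sum h_1\otimes\cdots\otimes h_n\in U_n$ we have $\sum\varphi_1(h_1)\cdots\varphi_n(h_n)=0$ for arbitrary $\varphi_1,\dots,\varphi_n$. As $Q$ is faithful over the semisimple algebra $Ke'$, such products of bimodule maps separate the points of $(e'Ee')^{\otimes_Kn}$. So $\tau$ has zero image in $\cP_e$, which proves the claim. Thus
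\[
U\subseteq\langle e\rangle^\circ\subseteq\operatorname{ann}Q .
\]

Now let $\tau\notin U_n$. Put $u=\sum_{g,h}y_{g,h}^g\,(h\tau)$, where $g,h$ run over a basis of $H$ and every summand has its own variables. By Lemma \ref{lem:env} and the grading by words, $u$ is not nilpotent in $B$. Being homogeneous, it does not lie in the Jacobson radical. So it acts nontrivially on some $Q$ as above. For the corresponding pair $(K,e)$, words labelled by $\tau$ are not in $\langle e\rangle^\circ$.

The ideals $\langle e\rangle^\circ$ are spanned by labelled words, so $U$ is their intersection. Up to isomorphism only finitely many pairs $(K,e)$ occur. Since $B$ is $H$-prime, $U$ equals one of these ideals.
\end{proof}

Fix such $K$ and $e$.

\begin{prop}\label{prop:ann}
There is a nonzero $c\in B\#K$ with $e\tA^+c=0$.
\end{prop}
\begin{proof}
Consider $A^1$-bimodules, and call \emph{torsion} the localizing subcategory generated by those killed on the right by an $H$-stable ideal not contained in $U$. Let $\cA$ be the quotient category.

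The algebra $A^1\otimes (A^1)^{op}$ is a module algebra over $H\otimes H^{cop}$. The comodules over this Hopf algebra form a weakly group-theoretical category. It acts on bimodules and preserves torsion, so it acts on $\cA$. The $H$-equivariant bimodules are the modules over the separable algebra $\Lambda=H$, with coaction $h\mapsto(h_{(1)}\otimes h_{(3)})\otimes h_{(2)}$.

Since $B$ is $H$-prime, it is torsion free and it is simple in $\cA_\Lambda$. By Proposition \ref{prop:clifford} it is short in $\cA$. Inducing on the left, we see that $B\#K$ is short in $\cA_K$. It is also torsion free.

Let $\mathfrak p\subseteq B\#K$ be the image of $\langle e\rangle\cap\tA^+$. The quotient by $\mathfrak p$ is the positive part of $\cP_e$, and it is not torsion. Indeed, if $I\not\subseteq U$ is an $H$-stable ideal, then $IK=KI$ is an ideal of $\tA$ with nonzero image in the prime algebra $\cP_e$. So $I$ kills no nonzero sub-bimodule.

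A complement of $\mathfrak p$ in $\cA_K$ is therefore represented by a nonzero $(\tA,A)$-sub-bimodule $N$ of $B\#K$ with $N\cap\mathfrak p=0$. Then $\mathfrak pN\subseteq N\cap\mathfrak p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
If $U=A$, then $J(Z)AJ(Z)\subseteq P$ for some $J$. Hence $J(Z)\subseteq P$, and the inclusions hold with $K=F$ and $e=1$.

Otherwise take $K,e,c$ as above, so that $P\subseteq U=\langle e\rangle^\circ$. Passing to the coefficient of one word, we may regard $c$ as an element of $H^{\otimes n}\otimes K$ outside $U_n\otimes K$. For all $h\in H$ and $k\in K$, the label of $ex^hk\,c$ lies in $U_{n+1}\otimes K$. These labels span a finite dimensional space, and $K$ commutes with $Z$. So there is one $J$ with
\[
eJ(Z)\,\tA^+\,c[J]\subseteq P\#K,\qquad\text{whereas}\qquad c[J]\not\subseteq P\#K .
\]
Put $T=\langle eJ(Z)\rangle$. Taking coefficients with respect to a basis of $K$, we find $w\in A\setminus P$ with $T^\circ Aw\subseteq P$. The set of all $w\in A$ with $T^\circ Aw\subseteq P$ is an $H$-$T$-ideal. Primeness gives $T^\circ\subseteq P$.

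In both cases $A/T^\circ$ embeds in $\Hom(H,\tA/T)$. Using Lemmas \ref{lem:corner} and \ref{lem:excursion} for the fourth inequality, we get
\[
d(\langle e\rangle^\circ)\le d(P)\le d(T^\circ)\le d(T)\le d(\langle e\rangle)\le d(\langle e\rangle^\circ).
\]
The last inequality holds because $\langle e\rangle^\circ\#K\subseteq\langle e\rangle$. Lemma \ref{lem:paths} gives the common value.
\end{proof}

\section{Finalization of Theorem \ref{thm:main}}

For an $H$-$T$-ideal $\Gamma$ put $a_n(\Gamma)=c_n^H(A/\Gamma)/n!$. Cutting a monomial after $p$ letters gives $c^H_{p+q}\le\binom{p+q}{p}c^H_pc^H_q$. So $a_n$ is submultiplicative, and $\lim a_n^{1/n}$ exists and equals $\inf a_n^{1/n}$.

Let $\Gamma=id^H(W)$ and $d=d(\Gamma)$, and suppose $d>0$. Consider the $H$-$T$-ideals containing $\Gamma$ which satisfy $a_n\ge d^n$ for all $n$. This family is closed under unions of chains, so it has a maximal element $P$. We have $d(P)=d$, and every larger $H$-$T$-ideal has a smaller exponent. By Lemma \ref{lem:product}, $P$ is verbally prime. By Theorem \ref{thm:prime} and Lemma \ref{lem:paths}, $d$ is an integer.

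If $W$ is not PI, then $a_n\ge1$ and $d\geq1$. If $W$ is PI, then $c_n^H(W)\le m^n\gamma^n$ by Regev's theorem, so $d=0$. Finally, $a_n\le m^n$, with equality for all $n$ exactly when $\Gamma=0$. As $d=\inf a_n^{1/n}$, we have $d=m$ exactly in that case. \qed

\section{The second exponent of graded algebras}

Let $H=K=(FG)^*$, let $\Gamma=id^H(W)$ with $W$ not PI, and put $\tG=\Gamma\#K$. We use three theorems about algebras graded by a finite group.
\begin{itemize}
\item If the neutral component is PI, then so is the algebra \cite{BC}.
\item Graded $T$-ideals containing an ordinary identity satisfy the ascending chain condition \cite{AB}.
\item For a PI algebra, the $k$th root of the $k$th graded codimension tends to an integer \cite{AG,Ka}.
\end{itemize}

The algebra $\tA$ is a path algebra with vertex set $G$ and vertex idempotents $e_v$. A variable of degree $g$ gives an arrow from $v$ to $vg$ for every $v$. The group $G$ acts by left translation and preserves $\tG$. Put
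\[
T_v=\langle e_vJ(Z)\rangle,\qquad \mathfrak a_S=\sum_{v\notin S}T_v\quad(S\subseteq G).
\]
The envelope $U$ of $\Gamma$ is spanned by monomials. Call $S$ \emph{free} if no path inside $S$ spells a monomial of $U$. In this section $d$ denotes the largest size of a free set; the estimates below show that $d=d(W)$. Since $\Gamma\subseteq U$,
\begin{equation}\label{eq:easy}
c_n^H(W)\ge n!\,d^n .
\end{equation}

\begin{lem}\label{lem:blocks}
For all small enough $J$, we have $\mathfrak a_{S_1}\cdots\mathfrak a_{S_r}\subseteq\tG$ for some free sets $S_1,\dots,S_r$.
\end{lem}
\begin{proof}
If $S$ is not free, there are $s_0,\dots,s_n\in S$ with $T_{s_0}\cdots T_{s_n}\subseteq\tG$ for small $J$. Here we replace $J$ by $J^2$ to allow for trivial connecting paths. Thus $\prod_i\mathfrak a_{S\setminus\{s_i\}}\subseteq\tG+\mathfrak a_S$. Start from $\mathfrak a_G=0$ and iterate.
\end{proof}

If $d=0$, then Lemmas \ref{lem:product}, \ref{lem:excursion} and \ref{lem:corner} give $d(W)=0$, which is excluded. So $d\ge1$.

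\subsection{The integer $\kappa$}

For each free $S$ of size $d$ put $D_S=\big(\bigcap_{s\in S}T_s\big)^N$. No $S_i$ contains $d+1$ vertices. So Lemma \ref{lem:blocks} gives
\begin{equation}\label{eq:nil}
(D_S\cap T_p)^r\subseteq\tG\quad(p\notin S),\qquad
D_S\cap D_{S'}\subseteq\bigcap_i\mathfrak a_{S_i}\quad(S\ne S').
\end{equation}

An \emph{object} is a pair $(S,p)$ with $S$ free of size $d$ and $p\notin S$. The group $G$ acts freely on objects. Let $(S_\alpha,p_\alpha)$, $1\le\alpha\le\nu$, represent the orbits. A \emph{sort} is a triple $(\alpha,\beta,g)$ with $g\in G$. We think of it as an arrow from $(S_\alpha,p_\alpha)$ to $(gS_\beta,gp_\beta)$, up to translation. It is \emph{local} if $gS_\beta=S_\alpha$, and a \emph{switch} otherwise. Let
\[
R=\bigoplus_{\alpha,\beta,g}R_{\alpha\beta g},\qquad
R_{\alpha\beta g}=\text{the image of }e_{p_\alpha}D_{gS_\beta}e_{gp_\beta}\text{ in }\tA/\tG .
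\]
Composable elements are multiplied after translation, and other products are zero. Giving $R_{\alpha\beta g}$ the degree $(g,\varepsilon_\beta-\varepsilon_\alpha)$ grades $R$ by $G\times(\mathbb Z/3\mathbb Z)^\nu$.

By \eqref{eq:nil} the neutral component of $R$ satisfies $J^r$, so $R$ is PI. Also by \eqref{eq:nil}, a product containing more than $2r$ switches is zero.

Assign sorts to $k$ variables, and consider the span of the composable multilinear monomials modulo the polynomials vanishing on $R$. Let $b_k$ be the sum of the dimensions of these spaces over all assignments. If some variable has a sort with $\alpha\ne\beta$, then a nonzero monomial and the degrees of its variables determine all the sorts. So $b_k$ lies between the graded codimension of $R$ and $\nu$ times it. Hence
\[
\kappa=\lim_{k\to\infty}\sqrt[k]{b_k}
\]
exists and is an integer. If there are no objects, then $R=0$ and $\kappa=0$.

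The algebra $R$ shrinks when $J$ shrinks or $N$ grows. Apply the ascending chain condition to $R$ and to its $\nu$ diagonal blocks. It allows us to fix $J$ and $N$ so that the sorted identities of $R$ no longer change.

We also need an enlargement $R^+$ of $R$. Adjoin a \emph{flagged} copy of every object. The component from an object $a$ to an object $b$ is the image of those elements of $\tA$, joining the corresponding vertices, which lie in $D_{S(a)}$ if $a$ is flagged and in $D_{S(b)}$ if $b$ is not flagged. These components are closed under multiplication. Every loop at $(S,p)$, flagged or not, lies in $e_pD_Se_p$. So $R^+$ is PI as well.

\subsection{The upper bound}

Let $\Delta_S$ be the space of elements of $D_S$ all of whose paths stay inside $S$. Each such path visits every vertex of $S$. Let $\mathfrak D$ be the ideal generated by all the $\Delta_S$.

\begin{lem}\label{lem:shallow}
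$d(\tG+\mathfrak D)\le d-1$.
\end{lem}
\begin{proof}
By Lemmas \ref{lem:blocks} and \ref{lem:product} it suffices to treat $\mathfrak a_S+\mathfrak D$ with $S$ free. Put $e=\sum_{v\notin S}e_v$. By Lemmas \ref{lem:corner} and \ref{lem:excursion} it suffices to bound the exponent of the image of $\cP_e$. This exponent is at most $|S|$, so assume $|S|=d$.

The ideal $D'=(\prod_{s\in S}T_s)^N\subseteq D_S$ is spanned by products of paths and of values of $J$ on neutral monomials. In such a product all paths visit the same set of vertices, so the product lies in $\Delta_S$ or in $\langle e\rangle$. Therefore $\cP_e/\Delta_S$ is a quotient of $\tA/(\langle e\rangle+D')$. By Lemma \ref{lem:product} its exponent is at most $\max_s d(\langle e\rangle+T_s)$. This is at most $d-1$, by Lemma \ref{lem:excursion} for the idempotent $e+e_s$.
\end{proof}

Let $u$ run over a basis of a complement of $\tG+\mathfrak D$, and let $\delta$ run over bases of the spaces $\Delta_S$. Choose these bases multihomogeneous, adapted to the end vertices and invariant under translation. Next to $\delta\in\Delta_S$, the letter $y$ denotes an arrow entering $S$ and $y'$ an arrow leaving $S$.

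\begin{lem}\label{lem:span}
Modulo $\tG$, the algebra $\tA$ is spanned by the products $\pi_0\pi_1\cdots\pi_kz$ and by the elements $z$. Here each $\pi_i$ has the form $\delta y'$ or $uy\delta y'$, and $z$ has the form $u$, $\delta$ or $uy\delta$.
\end{lem}
\begin{proof}
It suffices to treat $a\delta b$ with $a,b$ paths. Absorb into $\delta$ the longest adjacent parts of $a$ and $b$ that stay inside $S$. Then $a$ is trivial or equals $a'y$, and $b$ is trivial or equals $y'b'$.

Expand $a'$ into basis elements $u$ and an element of $\tG+\mathfrak D$. Consider a term of $a'$ containing a factor from $\Delta_{S'}$. The path leaves $S'$ after this factor and no later than the end of $\delta$. If $S'=S$, this is because $a'$ ends outside $S$. Otherwise it is because $\delta$ visits all of $S$. So such terms are handled by induction on the position where $\delta$ ends. Finally, apply induction on the degree to $b'$.
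\end{proof}

Each $\pi_i$ ends at an object. So for $i\ge1$ it has a sort and represents an element of $R$. In a nonzero product at most $2r$ of these factors are switches. A local factor has the form $uy\delta y'$, and we call it \emph{stretched} if $u$ has positive degree.

Let $1/(2d)\le t<1/d$ and put $w=dt^2/(1-dt)$. The unstretched factors of a given local sort have series at most $\sum_{\ell\ge1}d^\ell t^{\ell+1}=w$. By Lemma \ref{lem:shallow} the series of the elements $u$ is bounded on this interval. So every other kind of factor has series at most $Cw$.

Consider the products $\pi_1\cdots\pi_k$ with exactly $j$ stretched factors. We bound the series of their span in two ways. Treating the $\pi_i$ as an unordered set of elements of $R$ gives the bound
\[
C\,b_k\binom kj C^j\,\frac{w^k}{k!}.
\]
Alternatively, split each stretched factor into $u$ and $y\delta y'$, joined at a flagged object. This gives $k+j$ elements of $R^+$, and Regev's theorem yields the bound
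\[
C^{k+j}\,\frac{w^k}{k!\,j!}.
\]

Fix $\eta>0$. For $\epsilon$ small enough, the sum of the first bound over $j\le\epsilon k$ is at most $C(\kappa+\eta)^kw^k/k!$. For $j>\epsilon k$ we have $C^k\le\eta^kC_1^{\,j}$, where $C_1$ depends on $\epsilon$ and $\eta$. So the sum of the second bound over these $j$ is at most $C\eta^kw^k/k!$. Summing over $k$ and including $\pi_0$ and $z$, we get
\[
\Phi_{\tG}(t)\le Cw^2e^{(\kappa+\eta)w}.
\]
Take $t=(1-s)/d$ with $s=\sqrt{(\kappa+\eta)/(dn)}$. Then $w\le1/(ds)$, and
\[
c_n^H(W)/n!\le t^{-n}\Phi_{\tG}(t)\le Cn\,d^n\exp\Big(2\sqrt{(\kappa+\eta)n/d}\Big).
\]
Since $\eta$ is arbitrary, this is the upper bound in Theorem \ref{thm:second}.

\subsection{The lower bound}

If $\kappa=0$ we use \eqref{eq:easy}, so assume $\kappa\ge1$. Group the monomials counted by $b_k$ according to their first variable, their last variable and their switches. We obtain a set of at most $2r+2$ \emph{special} variables, with fixed sorts, which includes a fixed first variable and a fixed last variable. It has the following property. If the other $k'$ variables range over all assignments of local sorts, then the corresponding framed polynomials have total dimension
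\[
b'\ge b_k/(Ck^{2r+2})
\]
modulo the identities of $R$.

Fix $\lambda\ge d$. A \emph{good word} is a multilinear monomial whose path has the following properties, for some free $S$ of size $d$:
\begin{itemize}
\item its two ends lie outside $S$;
\item it has $\ell\ge\lambda$ interior vertices, all in $S$;
\item its first $\lambda$ interior vertices cover $S$.
\end{itemize}
A good word determines a local sort. For each local sort and each $\ell\geq\lambda$ there are $\theta d^\ell$ admissible sequences of degrees, where $\theta$ depends only on $\lambda$ and $d$, and $\theta\to1$ as $\lambda\to\infty$.

Among $x_1,\dots,x_n$, reserve $k-k'$ variables to play the special roles. Let $\omega$ be a set of $k'$ good words which together use each of the remaining $n'=n-k+k'$ variables exactly once. Choose framed sorted polynomials, with the sorts prescribed by $\omega$, that form a basis modulo the identities of $R$. Substitute the words of $\omega$ for their non-special variables.

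\begin{lem}
The resulting polynomials, for all $\omega$ together, are linearly independent modulo $\Gamma$.
\end{lem}
\begin{proof}
Suppose $f=\sum_\omega f^\omega\in\Gamma$, where $f^\omega$ is obtained from a combination $g^\omega$ of the chosen basis. Fix $\omega$, and let $\pi$ consist of all adjacent pairs inside its words.

Two good words which begin at the same place of a monomial coincide. Indeed, their first $\lambda$ interior vertices determine the same $S$, and both words end at the first exit from $S$. Reading monomials from left to right, we conclude that $f_\pi=f^\omega$. By Lemma \ref{lem:sep}, $f^\omega[J']\subseteq\Gamma$ for some $J'$.

Consider a good word from $p$ to $q$ with interior vertices $s_1,\dots,s_\ell$. Insert $J'(Z)$ in its gaps and substitute arbitrary homogeneous elements for its letters. The span of the results contains $e_pT_{s_1}\cdots T_{s_\ell}e_q$, where the $T_s$ are formed with $J'^2$. So it contains $e_pD_Se_q$ for small enough $J$ and large enough $N$. Hence $g^\omega$ is an identity of the algebra $R$ built from these parameters. By our choice of $J$ and $N$, it is an identity of $R$ itself. Thus $g^\omega=0$.
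\end{proof}

The lengths of $k'$ good words with $n'$ letters in total can be chosen in $\binom{n'-k'\lambda-1}{k'-1}$ ways. The lemma therefore gives
\[
c_n^H(W)\ \ge\ \frac{n'!}{k'!}\;b'\;\theta^{k'}d^{\,n'-k'}\binom{n'-k'\lambda-1}{k'-1}.
\]
Take $k=\lfloor\sqrt{\kappa n/d}\rfloor$. Both $n-n'$ and $k-k'$ are bounded, and $b'=\kappa^ke^{o(k)}$. By Stirling's formula,
\[
\frac{c_n^H(W)}{n!\,d^n}\ \ge\ \Big(\frac{\theta\kappa n}{d}\Big)^{k}\frac{e^{o(k)}}{(k!)^2}
=\exp\big((2+\log\theta+o(1))k\big).
\]
Letting $\lambda\to\infty$ completes the proof of Theorem \ref{thm:second}. \qed

\end{document}
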